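\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,geometry,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\onehalfspace

\title{Induced Matchings in Connected Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $d,k\geq 3$, a connected bipartite graph of maximum degree at most $d$
without an induced matching of size $k+1$ has at most $kd^2-kd/20$ edges.
This settles a conjecture of Faudree, Gy\'{a}rf\'{a}s, Schelp, and Tuza
(Induced matchings in bipartite graphs, Discrete Math. 78 (1989) 83-87),
who proved the bound $kd^2-d$.
The constant $1/20$ cannot be replaced with a constant larger than $1/2$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
We write $n(G)$, $m(G)$, and $i(G)$ for the numbers of vertices, edges, and isolated vertices of a graph $G$.
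A matching of $G$ is {\it induced} if no edge of $G$ joins two of its edges,
and the {\it strong matching number} $\nu_s(G)$ is the largest size of such a matching.

In 1985, Erd\H{o}s and Ne\v{s}et\v{r}il asked how many edges a graph of maximum degree $d$ can have
if it contains no induced matching with $k+1$ edges; see \cite{fgst}.
Chung, Gy\'{a}rf\'{a}s, Tuza, and Trotter \cite{cgtt} answered this question for $k=1$.
Kang, Mnich, and M\"{u}ller \cite{kmm} proved $\nu_s(G)\geq m(G)/9$ for subcubic planar graphs.
Joos, Rautenbach, and Sasse \cite{jrs} extended this to all subcubic graphs
in which no component is $K_{3,3}$ with one edge subdivided.
They derived their result from a bound in terms of the order,
and further bounds of this kind appear in \cite{hr,jo}.

For bipartite graphs, Faudree, Gy\'{a}rf\'{a}s, Schelp, and Tuza \cite{fgst} showed that the answer is $kd^2$.
For $k=1$, this value is attained by $K_{d,d}$.
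For $k=2$ and even $d$, it is attained by the graph $C_8^d$
obtained from a cycle of length $8$ by replacing each vertex with an independent set of order $d/2$.
For $k\geq 3$, however, all extremal graphs are disconnected,
and it is shown in \cite{fgst} that a connected graph has at most $kd^2-d$ edges.
The same paper conjectures that the loss grows linearly with $k$:
there should be a constant $c>0$ such that, for large $k$ and $d$,
a connected graph has at most $kd^2-ckd$ edges.
We are not aware of any earlier improvement of the bound $kd^2-d$.
Our main result proves the conjecture.

\begin{theorem}\label{theorem1}
Let $d$ and $k$ be integers that are at least $3$.
If $G$ is a connected bipartite graph of maximum degree at most $d$ with $\nu_s(G)\leq k$, then
$$m(G)\leq kd^2-\frac{kd}{20}.$$
\end{theorem}
The second term has the right order of magnitude.
Let $K^-$ be $K_{d,d}$ minus an edge.
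Take a path $v_1v_2\ldots v_{2r}$ and, for each $v_j$, take $d-2$ new copies of $K^-$
and join $v_j$ to one vertex of degree $d-1$ in each of them.
The resulting graph is connected and bipartite, has maximum degree $d$, and has more than $2r(d-2)d^2$ edges.
An induced matching contains at most one edge of each copy of $K^-$
and at most one edge meeting $\{v_{2j-1},v_{2j}\}$ for each $j$.
So it has at most $k=r(2d-3)$ edges, while the graph has more than $kd^2-\frac{d}{2d-3}\,kd$ edges.
Consequently, the conjecture fails for every $c>1/2$.

Call a connected graph $H$ {\it exceptional} if $\nu_s(H)\in\{1,2\}$ and $n(H)=2d\nu_s(H)$.
The graphs $K_{d,d}$ and $C_8^d$ are examples.
Let $n_{\rm ex}(G)$ be the number of exceptional components of a graph $G$.
We obtain Theorem \ref{theorem1} from a stronger statement about the order.

\begin{theorem}\label{theorem2}
If $d\geq 3$ and $G$ is a bipartite graph of maximum degree at most $d$, then
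$$\nu_s(G)\geq \frac{n(G)-i(G)-\frac{1}{5}n_{\rm ex}(G)}{2d-\frac{1}{10}}.$$
\end{theorem}
To see that this suffices, let $G$ be as in Theorem \ref{theorem1}.
If $\nu_s(G)\leq 2$, then $m(G)\leq 2d^2$ by \cite{fgst}, which is less than the claimed bound.
Otherwise, $i(G)=n_{\rm ex}(G)=0$, and hence
$$m(G)\leq \frac{d}{2}\,n(G)\leq \left(d^2-\frac{d}{20}\right)\nu_s(G).$$

The form of Theorem \ref{theorem2} and our basic reduction are taken from Joos, Rautenbach, and Sasse \cite{jrs}.
One counts vertices rather than edges, sets aside the exceptional components,
and charges a matching with its closed neighborhood and with the vertices that become isolated when this neighborhood is deleted.
Counting vertices pays off because deleting the closed neighborhood of an edge removes at most $2d$ vertices,
although it may remove almost $2d^2$ edges.
We apply this reduction to the two partite sets separately and combine it with the minimal covers used in \cite{fgst}.
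The parts of the graph where no such reduction is available are handled by comparing two different covers,
which leads to a domination problem.

Section \ref{section2} contains the proof of Theorem \ref{theorem2},
and Section \ref{section3} discusses a consequence and the best possible constants.

\section{Proof of Theorem \ref{theorem2}}\label{section2}

We need two known results.
Let $H$ be a bipartite graph of maximum degree at most $d$,
and let $U$ be a set of non-isolated vertices from one of its partite sets.
A {\it cover} of $U$ is a subset $X$ of the other partite set such that every vertex in $U$ has a neighbor in $X$.
A {\it private neighbor} of $x\in X$ is a vertex in $U$ whose only neighbor in $X$ is $x$.
If $X$ is an inclusion-minimal cover, then each of its vertices has a private neighbor,
and joining each of them to a private neighbor gives an induced matching.
Therefore, as in \cite{fgst}, every minimal cover $X$ of $U$ satisfies
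\begin{equation}\label{e1}
|U|\leq d|X|\leq d\nu_s(H).
\end{equation}
The second result concerns dominating sets.

\begin{theorem}[McCuaig and Shepherd \cite{ms}]\label{theorem3}
Every connected graph of order $p\notin\{4,7\}$ and minimum degree at least $2$
has a dominating set with at most $2p/5$ vertices.
\end{theorem}
Suppose that Theorem \ref{theorem2} fails, and let $G$ be a counterexample with as few vertices as possible.
Both sides of the inequality are additive over components, so $G$ is connected.
Clearly, $G$ has an edge.
Let $A$ and $B$ be its partite sets, let $N(v)$ be the neighborhood of a vertex $v$ in $G$, and let
$$k=\nu_s(G),\qquad \alpha=dk-|A|,\qquad \beta=dk-|B|.$$
By (\ref{e1}), $\alpha$ and $\beta$ are non-negative integers, and $n(G)=2dk-\alpha-\beta$.
If $k\leq 2$, then either $\alpha+\beta\geq 1$ or $G$ is exceptional, and in both cases $G$ is no counterexample.
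Hence $k\geq 3$ and $\alpha+\beta<k/10$.
By symmetry, we may assume that $\beta\leq\alpha$, which gives
\begin{equation}\label{e2}
6\alpha+14\beta\leq 10(\alpha+\beta)<k.
\end{equation}

For an induced matching $M$ of $G$, let $G'$ arise from $G$ by deleting the vertices covered by $M$ and all their neighbors.
We say that $M$ {\it uses up} the deleted vertices and the isolated vertices of $G'$.

\begin{claim}\label{c1}
If an induced matching $M$ uses up $u_A$ vertices of $A$ and $u_B$ vertices of $B$, then
$\alpha\geq d|M|-u_A$ and $\beta\geq d|M|-u_B$.
\end{claim}
{\it Proof of Claim \ref{c1}:}
Adding $M$ to an induced matching of $G'$ gives an induced matching of $G$.
By (\ref{e1}), this implies $dk\geq d|M|+d\nu_s(G')\geq d|M|+|A|-u_A$.
The same argument applies to $B$.
$\Box$

\medskip

\noindent A vertex of a minimal cover of $B$ is {\it full} if it has $d$ private neighbors.

\begin{claim}\label{c2}
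If a minimal cover $Z$ of $B$ has $f$ full vertices, then
$$k-f\leq 2\beta-(2d-1)(k-|Z|)\leq 2\beta.$$
\end{claim}
{\it Proof of Claim \ref{c2}:}
Let every vertex in $B$ distribute one unit evenly among its neighbors in $Z$.
A full vertex receives $d$, and any other vertex of $Z$ receives at most $d-\frac12$.
Hence $|Z|-f\leq 2(d|Z|-|B|)=2\beta-2d(k-|Z|)$.
Adding $k-|Z|$, which is non-negative by (\ref{e1}), yields the claim.
$\Box$

\medskip

\noindent From now on, we fix a minimal cover $X$ of $B$ and let $q=k-|X|$.
The neighborhoods of the full vertices of $X$ are called {\it cells}.
They are pairwise disjoint sets of order $d$.
For $Q\subseteq B$, let
$$I(Q)=\{a\in A: N(a)\subseteq Q\},$$
and let $G_Q$ be the subgraph of $G$ induced by $Q\cup I(Q)$.
If $Q$ is a union of cells, then $w(Q)=|Q|/d$ denotes their number.

\begin{claim}\label{c3}
If $Q$ is a union of cells, then $w(Q)\leq\nu_s(G_Q)\leq w(Q)+q$.
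\end{claim}
{\it Proof of Claim \ref{c3}:}
Let $X_Q$ consist of the $w(Q)$ vertices of $X$ whose cells form $Q$.
Since $X_Q\subseteq I(Q)$, the lower bound holds.
No vertex in $X\setminus X_Q$ has a neighbor in $Q$, and no vertex in $I(Q)$ has a neighbor outside of $Q$.
So an induced matching of $G_Q$ remains induced if we join every vertex in $X\setminus X_Q$ to a private neighbor.
Hence $k\geq\nu_s(G_Q)+|X|-w(Q)$.
$\Box$

\medskip

\noindent A union $Q$ of cells is {\it rich} if $\nu_s(G_Q)>w(Q)$.
If $Q$ and $Q'$ are disjoint, then $G_Q$ and $G_{Q'}$ are disjoint induced subgraphs of $G_{Q\cup Q'}$ with no edge between them.
Therefore, by Claim \ref{c3}, there are at most $q$ pairwise disjoint rich sets.
We choose a maximal family of pairwise disjoint rich sets, each consisting of at most three cells,
and call the cells outside of these sets {\it good}.
By maximality, no union of at most three good cells is rich.
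By Claim \ref{c2}, the number $g$ of good cells satisfies
\begin{equation}\label{e3}
k-g\leq 2\beta-(2d-1)q+3q=2\beta-(2d-4)q.
\end{equation}
Two good cells $P$ and $P'$ are {\it coupled} if there are vertices $a$ and $a'$ in $A$
such that $N(a)$ and $N(a')$ partition $P\cup P'$ and each of them intersects both $P$ and $P'$.

\begin{claim}\label{c4}
No good cell is coupled with two different good cells.
\end{claim}
{\it Proof of Claim \ref{c4}:}
Suppose that $P$ is coupled with $P_1=N(x_1)$ and with $P_2=N(x_2)$, where $x_1,x_2\in X$.
Each of the two couplings splits $P$ into two non-empty parts.

Some two vertices of $P$ are separated by both splittings.
Indeed, take two vertices separated by the first one.
If the second one does not separate them, then it separates both of them from some third vertex,
and the first one separates this third vertex from one of the two.

Let $u_1$ and $u_2$ be separated by both splittings.
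For $j\in\{1,2\}$, the coupling with $P_j$ provides a vertex $a_j\in I(P\cup P_j)$
that is adjacent to $u_j$ but not to $u_{3-j}$, as well as a vertex $v_j\in P_j\setminus N(a_j)$.
Now $\{a_1u_1,a_2u_2,x_1v_1,x_2v_2\}$ is an induced matching.
Thus $P\cup P_1\cup P_2$ is rich, which is impossible.
$\Box$

\medskip

\noindent A {\it block} is either the union of two coupled cells or a good cell that is not coupled with any cell.
By Claim \ref{c4}, the blocks are pairwise disjoint.
Since they are not rich, $\nu_s(G_Q)=w(Q)\leq 2$ for every block $Q$, and so $|I(Q)|\leq |Q|$ by (\ref{e1}).

A {\it port} of a block $Q$ is a vertex in $Q$ with a neighbor outside of $I(Q)$.
Such a neighbor does not belong to $I(Q')$ for any other block $Q'$ either.
Every block $Q$ has a port, since otherwise the connectivity of $G$ would give $G=G_Q$ and $k\leq 2$.
An {\it anchor} of $Q$ is an induced matching of $G_Q$ with $w(Q)$ edges that covers no port.
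Note that all neighbors of the vertices covered by an anchor of $Q$ lie in $G_Q$.

A block $Q$ is of
\begin{itemize}
\item {\it type 1} if $|I(Q)|=|Q|$,
\item {\it type 2} if $|I(Q)|<|Q|$ and $Q$ has an anchor, and
\item {\it type 3} if $|I(Q)|<|Q|$ and $Q$ has no anchor.
\end{itemize}
Let $g_j$ be the number of cells contained in blocks of type $j$, so that $g=g_1+g_2+g_3$.

\begin{claim}\label{c5}
$g_1\leq 2\beta$.
\end{claim}
{\it Proof of Claim \ref{c5}:}
Let $Q$ be a block of type 1, and let $b_Q$ be one of its ports.
Let $Y\subseteq Q$ be a minimal cover of $I(Q)$ in $G_Q$.
Since $|I(Q)|=d\nu_s(G_Q)$, equality holds throughout (\ref{e1}).
Hence $|Y|=w(Q)$, and every $y\in Y$ has $d$ private neighbors in $I(Q)$.
In particular, $Y$ contains no port.
The port $b_Q$ has at most $d-1$ neighbors in $I(Q)$,
so we can join every $y\in Y$ to a private neighbor that is not adjacent to $b_Q$.
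This gives an anchor $M_Q$ of $Q$ that covers neither $b_Q$ nor a neighbor of $b_Q$.

Let $t_1$ be the number of blocks of type 1, and let $M$ be the union of their anchors $M_Q$.
Then $M$ is an induced matching, and the reduction for $M$ deletes only vertices of the corresponding graphs $G_Q$.
So $M$ uses up no vertex of $B$ outside of these blocks.
It uses up no vertex $b_Q$ either, because $b_Q$ and its neighbors outside of $I(Q)$ are not deleted.
Hence $M$ uses up at most $d|M|-t_1$ vertices of $B$.
Claim \ref{c1} gives $t_1\leq\beta$, and clearly $g_1\leq 2t_1$.
$\Box$

\begin{claim}\label{c6}
$g_2\leq 6\alpha+2dq$.
\end{claim}
{\it Proof of Claim \ref{c6}:}
Let ${\cal Q}$ be the set of blocks of type 2, let $W$ be their union, and fix an anchor of each of them.
Let
$$L=I(W)\setminus\bigcup_{Q\in{\cal Q}}I(Q).$$
Every vertex in $L$ has neighbors in at least two blocks from ${\cal Q}$.
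For ${\cal J}\subseteq{\cal Q}$, let $U$ be the union of the blocks in ${\cal J}$, and let
$$\sigma({\cal J})=\sum_{Q\in{\cal J}}\big(|Q|-|I(Q)|\big).$$
Let $\ell^-({\cal J})$ be the number of vertices in $L$ with all neighbors in $U$,
and let $\ell^+({\cal J})$ be the number of vertices in $L$ with at least one neighbor in $U$.
We use two different induced matchings.

The first one is the union $M$ of the anchors of the blocks in ${\cal J}$, which has $|U|/d$ edges.
The reduction for $M$ deletes only vertices of $G_U$, so every vertex of $A$ used up by $M$ lies in $I(U)$.
By Claim \ref{c1},
\begin{equation}\label{e4}
\alpha\geq |U|-|I(U)|=\sigma({\cal J})-\ell^-({\cal J}).
\end{equation}

For the second one, let $H$ be the subgraph of $G_W$ induced by $U$,
the sets $I(Q)$ with $Q\in{\cal J}$, and the vertices in $L$ that have a neighbor in $U$.
Applying (\ref{e1}) to the vertices of $H$ in $A$ gives
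$$d\nu_s(H)\geq |U|-\sigma({\cal J})+\ell^+({\cal J}).$$
No vertex covered by an anchor of a block in ${\cal Q}\setminus{\cal J}$ has a neighbor in $H$.
Adding these anchors to a largest induced matching of $H$ and using Claim \ref{c3}, we obtain
$$\nu_s(H)+w(W)-w(U)\leq\nu_s(G_W)\leq w(W)+q.$$
The last two inequalities imply
\begin{equation}\label{e5}
dq\geq \ell^+({\cal J})-\sigma({\cal J}).
\end{equation}

Now put each block of ${\cal Q}$ into ${\cal J}$ independently with probability $1/2$.
The expectation of $\sigma({\cal J})$ is $\sigma({\cal Q})/2$,
that of $\ell^-({\cal J})$ is at most $|L|/4$,
and that of $\ell^+({\cal J})$ is at least $3|L|/4$.
By (\ref{e4}) and (\ref{e5}),
$$3\alpha+dq\geq 3\left(\frac{\sigma({\cal Q})}{2}-\frac{|L|}{4}\right)+\left(\frac{3|L|}{4}-\frac{\sigma({\cal Q})}{2}\right)
=\sigma({\cal Q})\geq|{\cal Q}|\geq\frac{g_2}{2}.\quad\Box$$

\medskip

\noindent For the blocks of type 3, we construct a second cover of $B$.

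\begin{claim}\label{c7}
There is a minimal cover $Z$ of $B$ such that, for every block $Q$ of type 3,
the set $Z$ contains at most one vertex of $I(Q)$,
and no cell in $Q$ is the neighborhood of a vertex in $Z$.
\end{claim}
{\it Proof of Claim \ref{c7}:}
Let $Q$ be a block of type 3.
If $Q$ is a single cell $N(x)$ with $x\in X$, then every vertex $y$ in $Q$ is a port, since otherwise $\{xy\}$ would be an anchor.
In this case, let $R_Q=I(Q)$.

Next, let $Q$ consist of the cells $N(x)$ and $N(x')$, coupled by $a$ and $a'$.
If both $N(a)$ and $N(a')$ contained a vertex that is not a port,
then joining these two vertices to $a$ and $a'$ would give an anchor.
So we may assume that $N(a)$ contains all vertices of $Q$ that are not ports.
In this case, let $R_Q=I(Q)\setminus\{a\}$, and recall that $N(a)$ intersects both cells.

Let $R$ be the union of all sets $R_Q$.
A vertex of $B$ outside of the blocks of type 3 has no neighbor in $R$.
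Within these blocks, every port has a neighbor outside of $R$, and so does every other vertex, by the choice of $a$.
Hence $A\setminus R$ is a cover of $B$, and any minimal cover contained in it has the stated properties.
$\Box$

\begin{claim}\label{c8}
$g_3\leq 2(k-g)+6\beta$.
\end{claim}
{\it Proof of Claim \ref{c8}:}
Let $Z$ be as in Claim \ref{c7}.
Let ${\cal P}$ be the family of the $g$ good cells,
let ${\cal Z}$ be the family of the neighborhoods of the full vertices of $Z$, and let $h=|{\cal Z}|$.
Each of the two families consists of pairwise disjoint sets of order $d$, and $k-h\leq 2\beta$ by Claim \ref{c2}.

Let $F$ be the bipartite graph whose {\it nodes} are the members of ${\cal P}$ and the members of ${\cal Z}$,
with two nodes from different families adjacent if they intersect.
A set that belongs to both families gives two nodes.
A node is {\it free} if it contains a vertex that lies in no member of the other family.

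Let $D$ be a set of nodes that dominates all nodes that are not free,
meaning that each of them belongs to $D$ or has a neighbor in $D$.
Then every node outside of $D$ contains a vertex that lies in no other node outside of $D$.
Joining these vertices to the vertices of $A$ that define the nodes gives an induced matching of $G$.
Therefore,
\begin{equation}\label{e6}
k\geq g+h-|D|.
\end{equation}
(This step is a variant of Nieminen's relation between dominating sets and pendant edges of spanning forests \cite{ni}.)

Call a component of $F$ {\it trivial} if it has no free node and is isomorphic to $K_2$ or $C_4$.
No cell in a block $Q$ of type 3 belongs to a trivial component.
In the case of $K_2$, such a cell would be the neighborhood of a vertex in $Z$.
In the case of $C_4$, the two cells of the component would be coupled by two vertices of $Z$,
so these cells would form $Q$, and both vertices would lie in $I(Q)$.
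Claim \ref{c7} excludes both possibilities.

We show next that, in a non-trivial component $C$ of order $p$,
the nodes that are not free can be dominated by at most $2p/5$ nodes.
A node that is not free has a neighbor.
If it has only one, then it is contained in this neighbor and thus equals it, and its component is trivial.
So all nodes of $C$ that are not free have degree at least $2$.

If $C$ has no free node, then its nodes in ${\cal P}$ and its nodes in ${\cal Z}$ have the same union.
Hence $p$ is even.
Furthermore, $p\neq 4$ because $C$ is not trivial, and Theorem \ref{theorem3} applies.

Now let $C$ have a free node.
If $p=1$, then the empty set suffices.
Otherwise, take four copies of $C$ and join one new node to all free nodes of these copies.
The resulting graph is connected, has minimum degree at least $2$, and has order $4p+1\geq 9$.
By Theorem \ref{theorem3}, it has a dominating set with at most $2(4p+1)/5$ nodes.
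Some copy of $C$ contains at most $2p/5+1/10$ of them, and hence, by integrality, at most $2p/5$.
These nodes dominate all nodes of that copy that are not free, as required.

Let $r$ be the number of good cells in trivial components.
These components have $2r$ nodes in total and are dominated by their $r$ good cells.
Altogether, we can choose $D$ with $|D|\leq r+\frac25(g+h-2r)$.
Now (\ref{e6}) gives $5k\geq 3(g+h)-r$, and so
$$g_3\leq g-r\leq 2(k-g)+3(k-h)\leq 2(k-g)+6\beta.\quad\Box$$

\medskip

\noindent Combining Claims \ref{c5}, \ref{c6}, and \ref{c8} with (\ref{e3}), we obtain
\begin{align*}
k&=(k-g)+g_1+g_2+g_3\\
&\leq 3(k-g)+6\alpha+8\beta+2dq\\
&\leq 6\alpha+14\beta-(4d-12)q.
\end{align*}
Since $d\geq 3$ and $q\geq 0$, this contradicts (\ref{e2}), and Theorem \ref{theorem2} follows.
$\Box$

\section{Conclusion}\label{section3}

The components of the extremal graphs in \cite{fgst} have strong matching number at most $2$.
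Theorem \ref{theorem1} shows that nearly extremal graphs consist mostly of such components.

\begin{proposition}\label{proposition1}
Let $d\geq 3$ and $\epsilon\geq 0$.
Let $G$ be a bipartite graph of maximum degree at most $d$ with $m(G)\geq (d^2-\epsilon d)\nu_s(G)$.
If $G_0$ is the union of the components of $G$ with strong matching number at most $2$,
then $\nu_s(G_0)\geq(1-20\epsilon)\nu_s(G)$.
\end{proposition}
{\it Proof:}
By (\ref{e1}), we have $m(G_0)\leq d^2\nu_s(G_0)$.
Applying Theorem \ref{theorem1} to each of the remaining components yields
$m(G)\leq d^2\nu_s(G)-\frac{d}{20}\big(\nu_s(G)-\nu_s(G_0)\big)$.
Comparing this with the assumed lower bound on $m(G)$ gives the statement.
$\Box$

\medskip

\noindent We have not determined the best constants.
For Theorem \ref{theorem1}, the best constant lies between $1/20$ and $1/2$.
For Theorem \ref{theorem2}, take $k$ copies of the tree of order $2d$ with two adjacent vertices of degree $d$,
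and chain them together by identifying a leaf of each copy with a leaf of the next, using no leaf twice.
The resulting tree has order $(2d-1)k+1$ and strong matching number $k$.
Hence the denominator $2d-\frac{1}{10}$ cannot be lowered below $2d-1$.

We conjecture that every connected bipartite graph $G$ of maximum degree at most $d$, where $d\geq 2$, satisfies
$$n(G)\leq(2d-1)\nu_s(G)+2.$$
This holds for paths and cycles, and $C_8^d$ satisfies it with equality.
It would imply $m(G)\leq\left(d^2-\frac{d}{2}\right)\nu_s(G)+d$,
so that the construction following Theorem \ref{theorem1} would give the asymptotically optimal constant.

\begin{thebibliography}{0}

\bibitem{cgtt}
F.R.K. Chung, A. Gy\'{a}rf\'{a}s, Zs. Tuza, and W.T. Trotter,
The maximum number of edges in $2K_2$-free graphs of bounded degree,
Discrete Math. 81 (1990) 129-135.

\bibitem{fgst}
R.J. Faudree, A. Gy\'{a}rf\'{a}s, R.H. Schelp, and Zs. Tuza,
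Induced matchings in bipartite graphs,
Discrete Math. 78 (1989) 83-87.

\bibitem{hr}
M.A. Henning and D. Rautenbach,
Induced matchings in subcubic graphs without short cycles,
Discrete Math. 315-316 (2014) 165-172.

\bibitem{jo}
F. Joos,
Induced matchings in graphs of bounded maximum degree,
arXiv:1406.2440.

\bibitem{jrs}
F. Joos, D. Rautenbach, and T. Sasse,
Induced matchings in subcubic graphs,
SIAM J. Discrete Math. 28 (2014) 468-473; arXiv:1312.1110.

\bibitem{kmm}
R.J. Kang, M. Mnich, and T. M\"{u}ller,
Induced matchings in subcubic planar graphs,
SIAM J. Discrete Math. 26 (2012) 1383-1411.

\bibitem{ms}
W. McCuaig and B. Shepherd,
Domination in graphs with minimum degree two,
J. Graph Theory 13 (1989) 749-762.

\bibitem{ni}
J. Nieminen,
Two bounds for the domination number of a graph,
J. Inst. Math. Appl. 14 (1974) 183-187.

\end{thebibliography}
\end{document}
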